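\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hP}{\widehat P}
\newenvironment{Prf}[1]{\par\bigskip\noindent\textbf{Proof of #1}\par\smallskip\noindent}{\hfill$\Box$\par}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Examples}

\begin{document}

\title{The tail $\sigma$-field of defective Galton-Watson processes in a varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Galton-Watson processes whose offspring distributions depend on the generation and may be defective, and we ask for a description of all their asymptotic events. In every environment, the rank of the population size within its own distribution converges almost surely. We prove that this single limit generates the whole tail $\sigma$-field when the offspring distributions are unimodal, or satisfy a weaker condition on their shape. No moments are required, and the process may have one rate of growth, several or none. For distributions of arbitrary shape we reach the same conclusion, together with a local limit theorem in total variation, under conditions of aperiodicity and integrability. This covers stationary ergodic environments under the $L\log L$ condition. An example shows that aperiodicity and convergence in $L^2$ are not enough by themselves.
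\end{abstract}

\section{Introduction}\label{sec:intro}

In a Galton-Watson process in a varying environment, the individuals reproduce independently according to a distribution which depends on their generation. Kersting and Minuesa \cite{KM}, building on \cite{SM}, allowed these distributions to be defective. Any individual may then send the process to a graveyard state $\Delta$, which can represent the first appearance of a mutation. They showed that the population size $Z_n$ always converges, thus extending a theorem of Lindvall \cite{Lindvall}. Under a regularity condition on second moments, they also decided when absorption can be avoided and found the rate of growth on that event.

The behaviour of a growing population is intricate, even without defects. It may follow its mean \cite{DB,Kersting}, it may choose among two or infinitely many rates of growth \cite{MS,DSouza}, and if the means are infinite it may have no rate of growth at all \cite{SB}. Iyer \cite{Iyer} has recently characterised the possible growth scales, including the defective case. These works construct particular asymptotic quantities. They leave open whether there are others, that is, what the tail $\sigma$-field of the process is. To know this $\sigma$-field is to know all bounded space-time harmonic functions, and everything that a late census can reveal about the early history of the population.

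In a constant environment satisfying the $L\log L$ condition, the tail $\sigma$-field is generated by the martingale limit and a periodicity class. This goes back to Dubuc \cite{Dubuc} and Lootgieter \cite{Loot}. Kaimanovich and Woess \cite{KW} review the history and raise the problem for branching Markov chains on infinite state spaces, of which a varying environment is the simplest instance. We know of no earlier identification in a varying environment, nor of one for an infinite mean.

Our candidate for a generator is the limit $U$ of the rank of $Z_n$ in its own distribution. It exists in every environment (Theorem~\ref{thm:rank}). This fact rests on a martingale of Grey \cite{Grey} and is close to results of Cohn and Hering \cite{CH} and Cohn \cite{Cohn}. Our main result, Theorem~\ref{thm:tail}, says that $U$ generates the tail $\sigma$-field for \emph{every} sequence of unimodal offspring distributions, and for many other sequences. It needs no moments and no relation between the distributions of different generations. Theorem~\ref{thm:local} treats distributions of arbitrary shape under integrability conditions. It also gives absolute continuity of the martingale limit and a local limit theorem. Proposition~\ref{prop:counter} shows that the conclusion can fail without either kind of assumption.

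For diffusions and birth-and-death processes, the tail $\sigma$-field can be found because two trajectories cannot exchange their order without meeting (see R\"osler \cite{Roesler} and Aldous \cite{Aldous}). Branching processes jump over each other. The main new step is an inequality which replaces the meeting: the probability that two independent populations ever exchange their order is at most a constant times the overlap of their distributions. We obtain it by letting the individuals reproduce one at a time.

There are three further sections and an appendix. Section~\ref{sec:model} fixes the model and the notation. Section~\ref{sec:tail} contains the results on ranks and on the tail $\sigma$-field, and Section~\ref{sec:local} those for distributions of arbitrary shape. The proofs are given in the appendix.

\section{Description of the model and notation}\label{sec:model}

Let $\{X_{nj}:n,j\in\N\}$ be independent random variables with values in $\N_0\cup\{\Delta\}$. The distribution of $X_{nj}$ has weights $f_n[k]$, $k\in\N_0$, and generating function $f_n$, and $P[X_{nj}=\Delta]=1-f_n(1)$. Our only standing assumption is $f_n(1)>0$. The process is given by
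\[
Z_0=1,\qquad Z_n=\sum_{j=1}^{Z_{n-1}}X_{nj},\quad n\in\N,
\]
where a sum equals $\Delta$ if one of its terms or its upper limit does. We write $\tau_\Delta$ for the time of absorption at $\Delta$. In inequalities and ratios, $\Delta$ is treated as $+\infty$.

Let $\{\tZ_n\}$ be the process with the proper offspring distributions $g_n=f_n/f_n(1)$. As in \cite{KM}, the two processes can be coupled so that
\begin{equation}\label{eq:coupling}
Z_n=\tZ_n\quad\text{for } n<\tau_\Delta .
\end{equation}
We identify distributions with their generating functions. Thus $g\circ g'$ describes a generation with distribution $g$ followed by one with distribution $g'$.

The \emph{tail $\sigma$-field} is
\[
\T=\bigcap_{n\in\N}\sigma(Z_n,Z_{n+1},\ldots),
\]
and $\widetilde\T$ is defined in the same way for $\{\tZ_n\}$. Equalities between $\sigma$-fields are understood up to null sets. If $A\in\T$ and $h_n(z)=P[A\mid Z_n=z]$, then by the Markov property $h_n(Z_n)$ is a martingale converging a.s. to $1_A$.

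For probability distributions $\pi,\pi'$ on the integers, $\|\pi-\pi'\|$ is their distance in total variation, and their \emph{overlap} is
\[
\ov(\pi,\pi')=1-\|\pi-\pi'\|=\sum_k\min\{\pi[k],\pi'[k]\}=\min_B\{\pi(B^c)+\pi'(B)\}.
\]
The unit mass at $d$ is denoted by $e_d$. For two trajectories we write $Z'\preceq Z$ if $Z_n'\le Z_n$ for all large $n$, and $Z'\prec Z$ if $Z_n'<Z_n$ for all large $n$.

\section{Some results on ranks and on the tail $\sigma$-field}\label{sec:tail}

Let $F_n(k)=P[Z_n\le k]$. We call $F_n(Z_n)$ the \emph{rank} of the population at generation $n$.

\begin{thm}\label{thm:rank}
Let the environment be arbitrary, and let $Z'$ be an independent copy of $Z$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, either $Z_n=Z_n'$ for all large $n$, or $Z_n/Z_n'$ converges to a limit in $[0,\infty]\setminus\{1\}$.
\item The rank $F_n(Z_n)$ converges a.s. to $U=P[Z'\preceq Z\mid Z]$. If $U'$ is the limit for $Z'$, then a.s. $U'\le U$ holds if and only if $Z'\preceq Z$.
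\item Let $c_n>0$. On the event that $W=\lim Z_n/c_n$ exists in $(0,\infty)$, we have $U=G(W)$ a.s., where $G(w)=P[\limsup Z_n/c_n\le w]$.
\end{enumerate}
\end{thm}

To prove that $U$ is the only asymptotic quantity, we need a condition which excludes arithmetic effects. Let $X,X'$ be independent with a proper distribution $g$. We say that $g$ satisfies the \emph{crossing condition} with constant $K\ge1$ if
\begin{equation}\label{eq:cross}
P[X\ge X'+d]\le K\sum_{k=0}^\infty\min\{g[k],g[k+d]\}\qquad\text{for all } d\in\N .
\end{equation}
Every unimodal distribution satisfies it with $K=1$, as we check in the examples below. The next result shows that this property of a single individual passes to whole populations, with a constant which depends neither on their sizes nor on the number of generations.

\begin{prop}\label{prop:cross}
Assume that $g_k$ satisfies \eqref{eq:cross} for all $k>n$. Let $Y,Y'$ be independent processes with these offspring distributions, started at generation $n$ from $z\le z'$ individuals, respectively. Then, for every $N\ge n$,
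\[
P[Y_k\ge Y_k'\text{ for some }n\le k\le N]\le(16K+10)\ov\big(\Law(Y_N),\Law(Y_N')\big).
\]
\end{prop}

We can now state the main result.

\begin{thm}\label{thm:tail}
Assume that there is a constant $K$ such that, for all large $n$, $g_n$ is a finite composition of distributions satisfying \eqref{eq:cross}. Then
\[
\T=\sigma(U).
\]
In particular, this holds whenever each offspring distribution, restricted to the positive integers, is unimodal.
\end{thm}

The next corollary follows from the convergence theorems for martingales and reversed martingales, and from Theorem~\ref{thm:rank}(iii).

\begin{cor}\label{cor:tail}
Under the assumption of Theorem~\ref{thm:tail}:
\begin{enumerate}[label=(\roman*)]
\item On the states of positive probability, the bounded space-time harmonic functions are exactly the functions $h_n(z)=E[\psi(U)\mid Z_n=z]$ with $\psi$ bounded and measurable.
\item For all $k$ and $z$, $P[Z_k=z\mid Z_n]\to P[Z_k=z\mid U]$ a.s. as $n\to\infty$.
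\item For any $c_n>0$, on the event that $Z_n/c_n$ has a limit in $(0,\infty)$, every tail variable is a.s. a function of this limit.
\end{enumerate}
\end{cor}

\begin{ex}\label{ex:main}
\begin{enumerate}[label=(\alph*)]
\item Let $g$ be unimodal and $d\in\N$. There is an integer $b$ such that $g[k]\ge g[k-d]$ for $k\le b$ and $g[k]\le g[k-d]$ for $k>b$. Hence the sum in \eqref{eq:cross} equals $P[X>b]+P[X'+d\le b]$, which is at least $P[X\ge X'+d]$. So $K=1$.

If $g$ is only unimodal on the positive integers, it is a Bernoulli distribution composed with a unimodal one. This gives the last statement of Theorem~\ref{thm:tail}. It covers Poisson, binomial, negative binomial and linear fractional distributions and all distributions on $\{0,1,2\}$. The parameters and the defects may vary in any way.

\item If $a\,u[k]\le g[k]\le b\,u[k]$ for all $k$ and some unimodal distribution $u$, then \eqref{eq:cross} holds with $K=b^2/a$.

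\item Let $g$ have unbounded support and be non-increasing from $k_0$ on, and let $k_1$ be the smallest point of its support. The sum in \eqref{eq:cross} is positive for each $d$. For large $d$, its terms with $k=k_1$ or $k\ge k_0$ equal $g[k+d]$. Therefore $k_0+1$ times the sum is at least $P[X\ge k_1+d]$, and \eqref{eq:cross} holds for some $K$. Thus $\T=\sigma(U)$ for every ordinary Galton-Watson process with such a distribution, however heavy its tail.

\item Let $f_n(s)=1-(1-s)^{a_n}$ with $0<a_n<1$ and $A_n=a_1\cdots a_n\to0$. These distributions have decreasing weights on $\N$ and infinite means. Here
\[
1-F_n(k)=\prod_{l=1}^k(1-A_n/l)=k^{-A_n}(1+O(A_n))
\]
uniformly in $k$. Hence $A_n\log Z_n\to-\log(1-U)$ a.s., and this limit generates $\T$.
\end{enumerate}
\end{ex}

\section{Distributions of arbitrary shape and local limits}\label{sec:local}

In this section, $g_n$ has a mean $m_n\in(0,\infty)$. We put $\mu_0=1$, $\mu_n=m_1\cdots m_n$ and $W=\lim\tZ_n/\mu_n$. Let $Y_{j,N}$ be the number of descendants at generation $N$ of one individual of generation $j$ in the proper process. For a fixed $r\in\N$, we measure aperiodicity by
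\[
\alpha_n=\ov\big(g_n^{*r},\,g_n^{*r}*e_1\big).
\]
A distribution of span one has positive overlap of this kind for some $r$.

\begin{thm}\label{thm:local}
Assume that $\{\tZ_n\}$ survives with positive probability and that, for some $r$, one of the following conditions holds.
\begin{enumerate}[label=(\alph*)]
\item We have $\inf_n\alpha_n>0$, and there is a constant $c$ such that
\begin{equation}\label{eq:regular}
\sum_{k\ge2}k^2g_n[k]\le c\sum_{k\ge2}k\,g_n[k]\qquad\text{for all }n .
\end{equation}
In this case put $J=\N$.
\item The sequence $n^{-1}\log\mu_n$ has a limit in $(0,\infty)$. Moreover, there is a set $J\subset\N$ with a positive asymptotic density such that $\inf_{j\in J}\alpha_j>0$ and the variables $Y_{j,N}\mu_j/\mu_N$, $j\in J$, $N\ge j$, are uniformly integrable.
\end{enumerate}
Then $\widetilde\T=\sigma(W)$ and $\T=\sigma(U)$. Furthermore, the distribution of $W$ is absolutely continuous on $(0,\infty)$, and
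\begin{equation}\label{eq:llt}
\sum_{k=1}^\infty\big|P[\tZ_n=k]-P[k\le\mu_nW<k+1]\big|\to0\qquad\text{as }n\to\infty,\ n\in J .
\end{equation}
\end{thm}

Condition \eqref{eq:regular} is the one used in Proposition 1 and Theorem 3 of \cite{KM}. Part (a) does not restrict the speed of growth, so it includes nearly critical processes. Part (b) allows infinite variances and is designed for the following application.

\begin{cor}\label{cor:ergodic}
Let $\{g_n\}$ be a stationary ergodic sequence such that
\[
E|\log m_1|<\infty,\qquad E\log m_1>0,\qquad E\Big[\frac1{m_1}\sum_{k\ge1}k\log k\;g_1[k]\Big]<\infty .
\]
Assume that $g_1$ has span one with positive probability. Then almost every realisation of the environment satisfies condition (b) of Theorem~\ref{thm:local}.
\end{cor}

In a constant environment this gives back the classical description of the tail in the aperiodic $L\log L$ case. The local limit theorem in a constant environment is due to Dubuc and Seneta \cite{DS}. For independent and identically distributed environments, the absolute continuity of $W$ was proved by Damek, Gantert and Kolesko \cite{DGK}. See Xia and Zhang \cite{XZ} for other recent work on local limits in varying environments.

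One might expect that $\T=\sigma(U)$ holds for all uniformly aperiodic environments. This is false.

\begin{prop}\label{prop:counter}
Let $f_n$ be the distribution of $\xi+3^n\eta_n$, where $\xi$ is uniform on $\{2,3,4\}$ and $\eta_n$ is an independent Poisson variable with mean $3^{-n}$. Then $m_n=4$, $\inf_n\alpha_n>0$, and $Z_n/4^n$ converges in $L^2$. However, $Z_n/3^n$ converges a.s. modulo $1$, and its limit is not a function of $U$.
\end{prop}

\begin{rem}
Our conditions are sufficient, and we do not have a necessary and sufficient one. In particular, we do not know whether $\T=\sigma(U)$ for an ordinary Galton-Watson process with span one, infinite mean and a very lacunary offspring distribution.
\end{rem}

\appendix
\section*{Appendix}

\begin{Prf}{Theorem \ref{thm:rank}}
(i) The claim is clear if one of the processes reaches $\Delta$. By \eqref{eq:coupling} we may therefore assume that both are proper. Regard them as one population of size $T_n=Z_n+Z_n'$, and let $\F_n$ be its history up to generation $n$. The \emph{share} of an individual at a later generation $n$ is the fraction of that generation which descends from it. If the population dies out, the shares keep their last values.

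Given $\F_n$, and given that generation $n+1$ is not empty, each individual of generation $n$ has expected share $1/T_n$ in it, by exchangeability. Hence all shares are bounded martingales, as in \cite{Grey}. In particular, $M_n=Z_n/T_n$ converges a.s. to some $M$ on the event of survival. It remains to show that $Z_k=Z_k'$ for all large $k$ on
\[
E=\{T_n>0\text{ for all }n,\ M=1/2\}.
\]

Condition on $\F_k$, and suppose that $Z_k=a\ne b=Z_k'$, with $a,b\ge1$. The limiting shares of the $a+b$ individuals are exchangeable, and $M$ is the sum of the first $a$ of them. If all the shares are equal, then $M=M_k\neq1/2$. Otherwise, condition on the unordered collection of shares and fix two unequal ones. A uniformly chosen subset of size $a$ contains exactly one of these two with probability at least $2M_k(1-M_k)$. Exchanging the two changes the sum over the subset, so at most half of these subsets have sum $1/2$. Consequently,
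\[
P[E\mid\F_k]\le1-M_k(1-M_k)\qquad\text{on }\{Z_k\ne Z_k'\},
\]
and this is trivially true if $ab=0$. On $E$, the left-hand side tends to $1$ by L\'evy's zero-one law, while $M_k\to1/2$. This proves (i).

(ii) By (i), the sign of $Z_n-Z_n'$ is eventually constant. Dominated convergence gives
\[
F_n(Z_n)=P[Z_n'\le Z_n\mid Z]\to P[Z'\preceq Z\mid Z]\quad\text{a.s.}
\]
Since $F_n$ is monotone, $Z'\preceq Z$ implies $U'\le U$. It remains to exclude that $Z\prec Z'$ and $U=U'$.

Take independent copies $Z^1,\ldots,Z^m$. Call $(i,j)$ adjacent if $Z^i\prec Z^j$ and no third index $l$ satisfies $Z^i\prec Z^l\preceq Z^j$. For each $i$ there is a.s. at most one such $j$. Hence $(1,2)$ is adjacent with probability at most $1/(m-1)$. On $\{Z^1\prec Z^2\}$ we have $P[Z^1\prec Z^3\preceq Z^2\mid Z^1,Z^2]=U^2-U^1$. So $(1,2)$ is a.s. adjacent on $\{Z^1\prec Z^2,\ U^1=U^2\}$, and letting $m\to\infty$ shows that this event is null.

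(iii) On the event in question, $Z'\preceq Z$ implies $\limsup Z_n'/c_n\le W$. Conversely, this inequality gives $\limsup Z_n'/Z_n\le1$, and then $Z'\preceq Z$ a.s. by (i). Now use the formula for $U$ in (ii).
\end{Prf}

\bigskip
The following lemma removes the defects. Let $\widetilde U$ be the limiting rank of $\{\tZ_n\}$.

\begin{lem}\label{lem:transfer}
If $\widetilde\T=\sigma(\widetilde U)$, then $\T=\sigma(U)$.
\end{lem}

\begin{Prf}{Lemma \ref{lem:transfer}}
Put $V=\widetilde U$ on $\{\tau_\Delta=\infty\}$ and $V=2$ otherwise. By Theorem~\ref{thm:rank}(ii) for the proper process, two independent copies satisfy $Z'\preceq Z$ if and only if $V'\le V$, a.s. Hence $U=G(V)$, where $G$ is the distribution function of $V$. Applying the quantile function of $G$, we recover $V$ a.s. from $U$.

If $A\in\T$, then $1_A=\limsup h_n(Z_n)$ a.s. This variable is constant on $\{\tau_\Delta<\infty\}$. On the complement it equals $\limsup h_n(\tZ_n)$, which is a.s. a function of $\widetilde U$. So $1_A$ is a.s. a function of $V$, and hence of $U$.
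\end{Prf}

\bigskip
We say that a Markov kernel $Q$ on $\N_0$ has \emph{crossing constant} $K\geq 1$ if, for all $x<x'$ and independent variables $Y\sim Q(x,\cdot)$ and $Y'\sim Q(x',\cdot)$,
\[
P[Y\ge Y']\le K\ov\big(Q(x,\cdot),Q(x',\cdot)\big).
\]

\begin{lem}\label{lem:cross}
Let $Q_1,\ldots,Q_N$ have crossing constant $K$. Let $Y,Y'$ be independent Markov chains with these kernels, started from $x\le x'$. Then
\[
P[Y_k\ge Y_k'\text{ for some }0\le k\le N]\le(4K+2)\ov\big(\Law(Y_N),\Law(Y_N')\big).
\]
\end{lem}

\begin{Prf}{Lemma \ref{lem:cross}}
Let $\omega$ be the overlap on the right-hand side. If $x=x'$, then $\omega=1$, so assume that $x<x'$. Choose $B$ with $P[Y_N\notin B]+P[Y_N'\in B]=\omega$, and put
\[
b_k(y)=Q_{k+1}\cdots Q_N(y,B),\qquad B_k=\{y:b_k(y)>1/2\}.
\]
Consider the stopping times
\[
\sigma=\min\{k:Y_k\notin B_k\text{ or }Y_k'\in B_k\},\qquad\kappa=\min\{k:Y_k\ge Y_k'\}.
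\]
Doob's inequality for the non-negative martingales $1-b_k(Y_k)$ and $b_k(Y_k')$ gives $P[\sigma\le N]\le2\omega$.

Let $k\ge1$, and let $\F_{k-1}$ be the joint history up to time $k-1$. On $\{\sigma\wedge\kappa\ge k\}$ we have $Y_{k-1}<Y_{k-1}'$, and therefore
\begin{align*}
P[\kappa=k\mid\F_{k-1}]&\le K\ov\big(Q_k(Y_{k-1},\cdot),Q_k(Y_{k-1}',\cdot)\big)\\
&\le K\big(P[Y_k\notin B_k\mid\F_{k-1}]+P[Y_k'\in B_k\mid\F_{k-1}]\big)\\
&\le2K\,P[\sigma=k\mid\F_{k-1}].
\end{align*}
Integrating over this event and summing over $k$, we get $P[\kappa\le\sigma\wedge N]\le2K\,P[\sigma\le N]$. Thus $P[\kappa\le N]\le(2K+1)P[\sigma\le N]\le(4K+2)\omega$.
\end{Prf}

\begin{Prf}{Proposition \ref{prop:cross}}
We apply Lemma~\ref{lem:cross} twice, first within a generation and then across the generations. Fix $k>n$. Condition \eqref{eq:cross} says that the kernel of the random walk with step distribution $g_k$ has crossing constant $K$. Let $S,S'$ be two independent such walks started from $0$. The lemma gives
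\[
P[S_y\ge S_y'+t]\le(4K+2)\ov\big(g_k^{*y},g_k^{*y}*e_t\big),\qquad y,t\in\N_0 .
\]
For $y<y'$, average this over $t$ with respect to $g_k^{*(y'-y)}$. Since the overlap is concave in each argument,
\[
P[S_y\ge S_{y'}']\le(4K+2)\ov\big(g_k^{*y},g_k^{*y'}\big).
\]
So the kernel $y\mapsto g_k^{*y}$ of the branching process has crossing constant $4K+2$. A second application of the lemma yields the constant $4(4K+2)+2=16K+10$.
\end{Prf}

\begin{Prf}{Theorem \ref{thm:tail}}
By Lemma~\ref{lem:transfer} we may assume that the process is proper. Splitting each generation into its factors, we obtain a process which has $\{Z_n\}$ as a subsequence. It has the same limiting rank, and its tail $\sigma$-field contains $\T$. Hence we may also assume that $g_n$ itself satisfies \eqref{eq:cross} for all large $n$.

Fix $A\in\T$, viewed as a set of trajectories, and let $h_n(z)=P[A\mid Z_n=z]$. Let $Z,Z^*$ be two versions of the process which have the same value of $U$ and are conditionally independent given it. Put $D=\{1_A(Z)\ne1_A(Z^*)\}$. Since
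\[
P[D]=2E\big[P[A\mid U]\,(1-P[A\mid U])\big],
\]
it suffices to show that $P[D]=0$. Note that
\begin{equation}\label{eq:D}
|h_n(Z_n)-h_n(Z_n^*)|\to1\quad\text{a.s. on }D .
\end{equation}

If $u$ is an atom of the distribution of $U$, then given $U=u$ the two trajectories are distributed as independent copies conditioned on $U=U'=u$. They eventually coincide by Theorem~\ref{thm:rank}(ii). Thus, by \eqref{eq:D}, $U$ is a.s. not an atom on $D$.

For states $z$ of positive probability, let $\pi_{n,z}$ be the conditional distribution of $U$ given $Z_n=z$. Fix $\varepsilon>0$. Let $E_n$ be the event that both $\pi_{n,Z_n}$ and $\pi_{n,Z_n^*}$ give mass at least $\varepsilon$ to each of the intervals $[0,U]$ and $[U,1]$. Each of these four requirements fails with probability at most $\varepsilon$, as one sees by conditioning on $Z_n$ or on $Z_n^*$. So $P[E_n]\ge1-4\varepsilon$.

Suppose that $E_n$ occurs and that $U=u$ is not an atom. Then $u$ is not an atom of any $\pi_{n,z}$ either. Let $z\le z'$ be the values of $Z_n$ and $Z_n^*$ in increasing order, and start new independent processes $Y,Y'$ from them at generation $n$. With probability at least $\varepsilon^2$,
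\[
\lim_kF_k(Y_k)>u>\lim_kF_k(Y_k'),
\]
and then $Y_k>Y_k'$ for all large $k$. On the other hand, $h_n(z)=E[h_N(Y_N)]$ and $h_n(z')=E[h_N(Y_N')]$, so that
\[
\ov\big(\Law(Y_N),\Law(Y_N')\big)\le1-|h_n(z)-h_n(z')|\qquad\text{for all }N\ge n .
\]
For large $n$, Proposition~\ref{prop:cross} with $N\to\infty$ now gives
\[
|h_n(Z_n)-h_n(Z_n^*)|\le1-\frac{\varepsilon^2}{16K+10}\qquad\text{a.s. on }E_n\cap D .
\]
Together with \eqref{eq:D}, this implies $P[E_n\cap D]\to0$. Hence $P[D]\le4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{Prf}

\begin{Prf}{Theorem \ref{thm:local}}
We work with the proper process and omit the tilde. The letter $C$ denotes constants which do not depend on generations or population sizes.

\medskip\noindent\emph{Step 1: the martingale limit.} We claim that $E[W]=1$, that $W>0$ a.s. on survival, and that $\mu_n\to\infty$.

Under (a), we use Theorems 1 and 2 of \cite{Kersting}. They assume \eqref{eq:regular} with an additional factor, at least one, on the right-hand side. For a process which survives with positive probability, they give the first two claims and $\sum_k\operatorname{Var}(g_k)/(m_k^2\mu_{k-1})<\infty$. By \eqref{eq:regular} and the Cauchy-Schwarz inequality, the second moments of the $g_k$ are at most $1+c^2$. As $\inf_k\alpha_k>0$, their means and variances are bounded away from $0$. Hence $\mu_n\to\infty$.

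Under (b), the normalised families founded at a generation $j\in J$ have uniformly integrable limits with mean one. This gives $E[W]=1$. It also shows that these limits are positive with probability at least some $p>0$ not depending on $j$. Thus $P[W=0\mid Z_0,\ldots,Z_j]\le1-p$ on $\{Z_j>0\}$ for $j\in J$, and the second claim follows from L\'evy's zero-one law.

\medskip\noindent\emph{Step 2: a recursion for shifts.} Let $\lambda_N[k]=kP[Z_N=k]/\mu_N$ be the size-biased distribution of $Z_N$, let $\hZ_N$ have this distribution, and put
\[
\phi_N(d)=\|\lambda_N-\lambda_N*e_d\|,\qquad d\in\mathbb Z .
\]
This function is even and subadditive. Our aim is to show that
\begin{equation}\label{eq:smooth}
\lim_{\eta\to0}\ \limsup_{N\to\infty,\,N\in J}\ \max_{|d|\le\eta\mu_N}\phi_N(d)=0 .
\end{equation}

Let $j\le N$ and $\nu=\Law(Y_{j,N})$. The chain rule for generating functions gives the spinal decomposition (compare \cite{LPP})
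\begin{equation}\label{eq:spine}
\lambda_N=\widehat\nu*E\big[\nu^{*(\hZ_j-1)}\big],
\end{equation}
where $\widehat\nu$ is the size-biased version of $\nu$.

A sum $S$ of $b$ independent integer variables, each having overlap $\alpha$ with its translate by one, satisfies $\|\Law(S)-\Law(S+1)\|\le(1/4+b\alpha)^{-1/2}$ (see \cite[Corollary 1.6]{MR}). Apply \eqref{eq:spine} to the generations $j-1$ and $j$, and group the individuals in blocks of size $r$. For $j\in J$, we obtain
\begin{equation}\label{eq:unit}
\phi_j(1)\le C\,E\big[\hZ_{j-1}^{-1/2}\big]=C\,E\big[Z_{j-1}^{1/2}\big]/\mu_{j-1}\le C\mu_{j-1}^{-1/2}.
\end{equation}

Now let $d\ge0$ and $\ell=\lfloor d\mu_j/\mu_N\rfloor$, and let $\Sigma$ have distribution $\nu^{*\ell}$. By the triangle inequality,
\begin{equation}\label{eq:rec}
\phi_N(d)\le\|\lambda_N-\lambda_N*\nu^{*\ell}\|+E\big[\phi_N(|\Sigma-d|)\big].
\end{equation}
In words, we imitate the shift by adding $\ell$ individuals to generation $j$, and we correct the error afterwards.

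\medskip\noindent\emph{Step 3: proof of \eqref{eq:smooth} under (b).} By \eqref{eq:spine}, the first term in \eqref{eq:rec} is at most $\phi_j(\ell)\le\ell\phi_j(1)$. By uniform integrability and truncation, for each $\kappa>0$ there is a constant $C_\kappa$ such that
\[
E|\Sigma-d|\le\kappa d+C_\kappa\mu_N/\mu_j,\qquad j\in J,\ N\ge j,\ d\ge0 .
\]
Enumerate $J=\{j_1<j_2<\cdots\}$. For some $a>0$, both $\mu_{j_i}$ and $\mu_{j_i-1}$ are of the form $e^{ai+o(i)}$. Fix $b\in(a/2,a)$ and $\kappa=e^{-b}/2$.

Let $N=j_I$, $i_0\le I$ and $0\le d\le e^{-bi_0}\mu_N$. Apply \eqref{eq:rec} successively with $j=j_{i_0},\ldots,j_I$. This produces random errors $d_{i_0}=d,\ d_{i_0+1},\ldots,d_{I+1}$, and $d_{I+1}=0$ because $\nu=e_1$ in the last step. The numbers $x_i=E[d_i]/\mu_N$ satisfy $x_{i+1}\le\kappa x_i+C_\kappa/\mu_{j_i}$. By induction, $x_i\le Ce^{-bi}$, with $C$ independent of $i_0$ and $I$. Using \eqref{eq:unit},
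\[
\phi_N(d)\le\sum_{i=i_0}^I x_i\,\mu_{j_i}\,\phi_{j_i}(1)\le C\sum_{i\ge i_0}e^{(a/2-b)i+o(i)} .
\]
The right-hand side tends to $0$ as $i_0\to\infty$, which proves \eqref{eq:smooth}.

\medskip\noindent\emph{Step 4: proof of \eqref{eq:smooth} under (a).} We show that
\begin{equation}\label{eq:holder}
\phi_N(d)\le C\sqrt{d/\mu_N}\qquad\text{for all }N,d\in\N .
\end{equation}
Fix $N$, and put $\rho_j=\sum_{k=j}^N1/\mu_k$ and $\alpha=\inf_k\alpha_k$. The means $m_k$ are bounded above and away from $0$, so $\rho_j\le C\rho_{j+1}$ for $j<N$. For a process $Y$ started from $y$ individuals at generation $j$, the usual formula for the variance gives
\begin{equation}\label{eq:var}
\operatorname{Var}(Y_N/\mu_N)\le C\rho_j\,y/\mu_j .
\end{equation}

We first claim that for $j<N$, $z\ge1$ and $w=z/\mu_j$,
\begin{equation}\label{eq:mineka}
\|\nu^{*(z-1)}-\nu^{*(z-1+\ell)}\|\le C\,\frac{\ell/\mu_j}{\sqrt{w\rho_j}}+C\,\frac{\rho_j}{w}.
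\end{equation}
We may assume that $w\ge4r\rho_j$, so that $w\mu_k\ge4r$ for $j\le k\le N$. We couple processes $Y\le Y'$ started from $z-1$ and $z-1+\ell$ individuals, following Mineka \cite{Mineka}.

In generation $k$, the surplus individuals of $Y'$ reproduce first. The remaining individuals are matched with those of $Y$ and reproduce in blocks of size $r$. As long as the gap between the two running totals is positive, we couple two matched block sums so that their difference is $+1$ or $-1$ with probability $\alpha_k/2$ each, and $0$ otherwise. Once the gap is zero, and also for an incomplete last block, the offspring numbers are taken equal. The gap divided by $\mu_k$ is a non-negative martingale $\Gamma$ along these steps. It starts from $\Gamma_0=\ell/\mu_j$ and is absorbed at $0$.

Put
\[
v=\sum_{k=j+1}^N\frac{\alpha w\mu_{k-1}}{8r\mu_k^2}\ \ge\ w\rho_j/C .
\]
The probability that $\Gamma$ ever exceeds $\sqrt v$ is at most $\Gamma_0/\sqrt v$. By \eqref{eq:var} and Kolmogorov's inequality, the probability that $Y_k<w\mu_k/4$ for some $j\le k\le N$ is at most $C\rho_j/w$.

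Next, $1-\exp(-\Gamma/\sqrt v)$ is a non-negative supermartingale with initial value at most $\Gamma_0/\sqrt v$. At a block of generation $k$ with $0<\Gamma\le\sqrt v$, its conditional mean decreases by at least $\alpha/(2ev\mu_k^2)$. Suppose that neither of the two preceding events occurs and that $Y_N\ne Y_N'$. Then generation $k$ has at least $w\mu_{k-1}/(8r)$ such blocks, so these decrements add up to at least $1/(2e)$. By Markov's inequality, this has probability at most $2e\Gamma_0/\sqrt v$. This proves \eqref{eq:mineka}.

Since $E[\mu_j/\hZ_j]=P[Z_j>0]\le1$, formulas \eqref{eq:spine} and \eqref{eq:mineka} bound the first term in \eqref{eq:rec} by $Cx/\sqrt{\rho_j}+C\rho_j$, where $x=d/\mu_N$. By \eqref{eq:var}, we also have
\[
E|\Sigma-d|/\mu_N\le C\sqrt{x\rho_j}+\rho_j .
\]
Choose $\varepsilon\in(0,1)$, independent of $N$, such that this is at most $x/2$ whenever $\rho_j\le\varepsilon x$. Let $H=\sup_{d\ge1}\phi_N(d)\sqrt{\mu_N/d}$, which is finite. There are three cases.
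\begin{itemize}
\item If $x\ge1$, then $\phi_N(d)\le\sqrt x$.
\item If $\varepsilon x<\rho_{N-1}$, then $d\le C$, and $\phi_N(d)\le d\phi_N(1)\le C\sqrt x$ by \eqref{eq:unit}.
\item Otherwise, take the smallest $j$ with $\rho_j\le\varepsilon x$. As $\rho_0\ge1$, we have $1\le j<N$ and $\rho_j\ge\varepsilon x/C$. Then \eqref{eq:rec} and Jensen's inequality give $\phi_N(d)\le C\sqrt x+H\sqrt{x/2}$.
\end{itemize}
Hence $H\le C+H/\sqrt2$, and \eqref{eq:holder} follows.

\medskip\noindent\emph{Step 5: conclusion.} All limits are taken along $J$. Define the probability measure $d\hP=W\,dP$. Under $\hP$ the process is Markov and $Z_N$ has distribution $\lambda_N$. Let $B=\{Z_1=z_1,\ldots,Z_k=z_k\}$ with $\hP[B]>0$, or let $B$ be the whole space, and put
\[
p_N^B(x)=\mu_N\hP\big[B,\ Z_N=\lfloor\mu_Nx\rfloor\big].
\]
Given $B$, the distribution of $Z_N$ under $\hP$ has the size-biased distribution of $Y_{k,N}$ as a convolution factor. Steps 2 to 4 apply equally to the environment after generation $k$. Therefore
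\[
\lim_{t\to0}\limsup_N\sup_{|s|\le t}\int|p_N^B(x+s)-p_N^B(x)|\,dx=0 .
\]
Moreover, $p_N^B(x)\,dx$ converges weakly to $\hP[B,\ W\in dx]$. By Scheff\'e's lemma, the convolutions of $p_N^B$ with a fixed continuous, compactly supported probability density converge in $L^1$. The last display then shows that $p_N^B$ is a Cauchy sequence in $L^1$. Its limit $p^B$ is a density of $\hP[B,\ W\in dx]$. We drop $B$ from the notation when it is the whole space.

Thus $W$ has the density $p(x)/x$ on $(0,\infty)$ under $P$. Dividing $p_N(x)$ by $\lfloor\mu_Nx\rfloor/\mu_N$, we obtain \eqref{eq:llt} for the sum over $k\ge\eta\mu_n$, for each $\eta>0$. The remaining terms are negligible as $\eta\to0$, because $P[0<Z_n<\eta\mu_n]\to P[0<W<\eta]$ by Step 1.

Finally, $\hP[B\mid Z_N]\to\hP[B\mid\T]$ by the Markov property and reversed martingale convergence. For a bounded, uniformly continuous function $\psi$ it follows that
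\[
\widehat E\big|\hP[B\mid\T]-\psi(W)\big|=\lim_N\int|p_N^B-\psi p_N|\,dx=\int|p^B-\psi p|\,dx .
\]
The last integral can be made arbitrarily small by letting $\psi$ approximate $p^B/p$. So $\hP[B\mid\T]$ is a function of $W$. By a monotone class argument the same holds for every event $B$, and hence $\T=\sigma(W)$ under $\hP$.

The measures $\hP$ and $P$ are equivalent on $\{W>0\}$. The complement of this event is a.s. the event of extinction, which is an atom of the tail $\sigma$-field. Thus the tail $\sigma$-field of the proper process is $\sigma(W)$. By Theorem~\ref{thm:rank}(iii), its limiting rank is the distribution function of $W$ evaluated at $W$, and this variable also generates $\sigma(W)$. Lemma~\ref{lem:transfer} completes the proof.
\end{Prf}

\begin{Prf}{Corollary \ref{cor:ergodic}}
The ergodic theorem gives $n^{-1}\log\mu_n\to E\log m_1$. Under the stated moment conditions, the martingale $Z_n/\mu_n$ of the proper process is uniformly integrable for almost every environment (see \cite{AK}, or use \cite[Theorem 1.1]{Iyer}). Given the environment, put
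\[
\omega_j(L)=\sup_{N\ge j}E\big[Y_{j,N}\mu_j/\mu_N;\ Y_{j,N}\mu_j/\mu_N>L\big],\qquad L\in\N .
\]
Then $\omega_1(L)\to0$ a.s. as $L\to\infty$. Choose $r$ and $\alpha>0$ with $P[\alpha_1\ge\alpha]>0$. By Egorov's theorem, there are numbers $\varepsilon_L\to0$ such that the stationary set
\[
J=\{j:\alpha_j\ge\alpha\text{ and }\omega_j(L)\le\varepsilon_L\text{ for all }L\}
\]
contains $1$ with positive probability. By the ergodic theorem, $J$ has a positive density a.s.
\end{Prf}

\begin{Prf}{Proposition \ref{prop:counter}}
The mean is $4$, and $\alpha_n\ge\frac23e^{-1/3}$ for $r=1$. The offspring variance is $2/3+3^n$. Hence the increments of $Z_n/4^n$ have variances of order $(3/4)^n$, and this martingale converges in $L^2$ to a limit $W$, from any initial state. We can write
\[
Z_n=\sum_{i=1}^{Z_{n-1}}\xi_{ni}+3^nN_n,
\]
where the $\xi_{ni}$ are independent copies of $\xi$ and, given the past, $N_n$ is Poisson with mean $3^{-n}Z_{n-1}$. Modulo $1$, the increment of $Z_n/3^n$ equals $3^{-n}\sum_i(\xi_{ni}-3)$. These are martingale differences with variances of order $(4/9)^n$. So $Z_n/3^n$ converges a.s. modulo $1$ to some $V$.

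Suppose that $V$ is a function of $U$. By Theorem~\ref{thm:rank}(iii), $V=\psi(W)$ a.s. on $\{W>0\}$ for some function $\psi$. This holds both given $Z_1=2$ and given $Z_1=3$.

Under a measure $P^*$, let $Z$ start from $Z_1=2$, and let $D$ be an independent Galton-Watson process with offspring variable $\xi$ and $D_1=1$. The limit of $D_n/3^n$ is positive and has a continuous distribution, for instance by Theorem~\ref{thm:local}. Define $Q^*$ in the same way, except that $N_n$ has conditional mean $3^{-n}(Z_{n-1}+D_{n-1})$. Under $Q^*$, the sum $Z+D$ is the original process started from $3$ individuals at generation $1$.

Let $L_n>0$ be the ratio of the conditional probability of the observed value of $N_n$ under $Q^*$ to that under $P^*$. Put $\Pi=\prod_{n\ge2}\min\{1,L_n\}$. The measure $\Pi\,dP^*$ is dominated by both $P^*$ and $Q^*$.

Poisson distributions with means $a$ and $a+b$ are at distance at most $b/\sqrt a$ in total variation. Hence, under $P^*$, the conditional mean of $1-\min\{1,L_n\}$ given the past is at most
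\[
3^{-n/2}D_{n-1}Z_{n-1}^{-1/2}.
\]
On $\{W>0\}$ this is a.s. of order $(3/4)^{n/2}$, so it is summable. By the conditional Borel-Cantelli lemma, $\Pi>0$ a.s. on this event.

Consequently, there is a set of positive $P^*$-measure on which $W>0$ and the relation $V=\psi(W)$ holds for both trajectories $Z$ and $Z+D$. They have the same $W$, because $D_n/4^n\to0$. Their values of $V$ differ by $\lim D_n/3^n$, which is a.s. not an integer. This is a contradiction.
\end{Prf}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~J. Aldous.
\newblock Tail behavior of birth-and-death and stochastically monotone processes.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 62:375--394, 1983.

\bibitem{AK}
K.~B. Athreya and S.~Karlin.
\newblock Branching processes with random environments, II: Limit theorems.
\newblock {\em Annals of Mathematical Statistics}, 42:1843--1858, 1971.

\bibitem{Cohn}
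H.~Cohn.
\newblock On the asymptotic patterns of supercritical branching processes in varying environments.
\newblock {\em Annals of Applied Probability}, 6:896--902, 1996.

\bibitem{CH}
H.~Cohn and H.~Hering.
\newblock Inhomogeneous Markov branching processes: supercritical case.
\newblock {\em Stochastic Processes and their Applications}, 14:79--91, 1983.

\bibitem{DGK}
E.~Damek, N.~Gantert, and K.~Kolesko.
\newblock Absolute continuity of the martingale limit in branching processes in random environment.
\newblock {\em Electronic Communications in Probability}, 24, 2019.

\bibitem{DSouza}
J.~C. D'Souza.
\newblock The rates of growth of the Galton-Watson process in varying environments.
\newblock {\em Advances in Applied Probability}, 26:698--714, 1994.

\bibitem{DB}
J.~C. D'Souza and J.~D. Biggins.
\newblock The supercritical Galton-Watson process in varying environments.
\newblock {\em Stochastic Processes and their Applications}, 42:39--47, 1992.

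\bibitem{Dubuc}
S.~Dubuc.
\newblock Probl\`emes relatifs \`a l'it\'eration de fonctions sugg\'er\'es par les processus en cascade.
\newblock {\em Annales de l'Institut Fourier}, 21:171--251, 1971.

\bibitem{DS}
S.~Dubuc and E.~Seneta.
\newblock The local limit theorem for the Galton-Watson process.
\newblock {\em Annals of Probability}, 4:490--496, 1976.

\bibitem{Grey}
D.~R. Grey.
\newblock A new look at convergence of branching processes.
\newblock {\em Annals of Probability}, 8:377--380, 1980.

\bibitem{Iyer}
T.~Iyer.
\newblock Growth scales and uniform integrability of branching processes in varying environments.
\newblock arXiv:2607.05332, 2026.

\bibitem{KW}
V.~A. Kaimanovich and W.~Woess.
\newblock Limit distributions of branching Markov chains.
\newblock arXiv:2205.13615, 2022.

\bibitem{Kersting}
G.~Kersting.
\newblock A unifying approach to branching processes in a varying environment.
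\newblock {\em Journal of Applied Probability}, 57:196--220, 2020.

\bibitem{KM}
G.~Kersting and C.~Minuesa.
\newblock Defective Galton-Watson processes in a varying environment.
\newblock {\em Bernoulli}, 28:1408--1431, 2022. arXiv:2011.08949.

\bibitem{Lindvall}
T.~Lindvall.
\newblock Almost sure convergence of branching processes in varying and random environments.
\newblock {\em Annals of Probability}, 2:344--346, 1974.

\bibitem{Loot}
J.-C. Lootgieter.
\newblock La $\sigma$-alg\`ebre asymptotique d'une cha\^ine de Galton-Watson.
\newblock {\em Annales de l'Institut Henri Poincar\'e B}, 13:193--230, 1977.

\bibitem{LPP}
R.~Lyons, R.~Pemantle, and Y.~Peres.
\newblock Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes.
\newblock {\em Annals of Probability}, 23:1125--1138, 1995.

\bibitem{MS}
I.~M. MacPhee and H.-J. Schuh.
\newblock A Galton-Watson branching process in varying environments with essentially constant offspring means and two rates of growth.
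\newblock {\em Australian Journal of Statistics}, 25:329--338, 1983.

\bibitem{MR}
L.~Mattner and B.~Roos.
\newblock A shorter proof of Kanter's Bessel function concentration bound.
\newblock {\em Probability Theory and Related Fields}, 139:191--205, 2007.

\bibitem{Mineka}
J.~Mineka.
\newblock A criterion for tail events for sums of independent random variables.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 25:163--170, 1973.

\bibitem{Roesler}
U.~R\"osler.
\newblock The tail $\sigma$-field of time-homogeneous one-dimensional diffusion processes.
\newblock {\em Annals of Probability}, 7:847--857, 1979.

\bibitem{SM}
S.~Sagitov and C.~Minuesa.
\newblock Defective Galton-Watson processes.
\newblock {\em Stochastic Models}, 33:451--472, 2017.

\bibitem{SB}
H.-J. Schuh and A.~D. Barbour.
\newblock On the asymptotic behaviour of branching processes with infinite mean.
\newblock {\em Advances in Applied Probability}, 9:681--723, 1977.

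\bibitem{XZ}
Z.~Xia and M.~Zhang.
\newblock Local limit theorem for branching processes in varying environments.
\newblock arXiv:2611.01455, 2026.

\end{thebibliography}

\end{document}
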